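\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\up}{^{\uparrow}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp thresholds for estimating the carrying capacity in population-size-dependent branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the carrying capacity $K$ of a population-size-dependent branching process with logistic growth can be estimated from one surviving trajectory of counts. Consistent estimation is possible exactly when the population has grown well beyond $K^{2j/(2j+1)}$, where $j$ is the number of derivatives of the mean offspring function at zero needed to identify $K$. The exponent is $2/3$ for the Beverton--Holt model and for the Ricker model, $4/5$ if it is not known which of the two holds, and less than one for every analytic model.

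For regular models we find the optimal rate of estimation for all sufficiently large $K$ and observation times, from the growth phase to horizons far beyond the expected time to extinction. A single least squares estimator attains this rate, and gives asymptotically exact confidence intervals whenever consistent estimation is possible. After reweighting, it is asymptotically efficient as $K\to\infty$ over horizons $o(K^2)$.
\end{abstract}

\noindent{\bf Keywords:} branching process; population-size-dependence; carrying capacity; conditional consistency; minimax rate; efficiency.

\noindent{\bf MSC 2020:} 60J80, 62M05, 62F12.

\section{Introduction}

A recovering population grows almost geometrically at first, and slows down as it fills its habitat. Those who manage it want to know the level at which growth will stop, the \emph{carrying capacity} $K$, and they want to know this before the level is reached. The Chatham Island black robin is an example: the counts analysed in \cite{BHM} rise from a single breeding female and end while the population is still growing. How long must such a population be watched before its counts reveal $K$, and how accurate can the answer be?

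We study this question for \emph{population-size-dependent branching processes} (PSDBPs),
\[
Z_{t+1}=\sum_{i=1}^{Z_t}\xi_{t,i}(Z_t),\qquad t\ge0 .
\]
Given $Z_t=z$, the offspring numbers are independent and identically distributed, and their mean $m(z)$ crosses one at $z=K$. Extinction is certain, and the data $Z_0,\dots,Z_n$ are sampled under the condition $Z_n>0$.

Braunsteins, Hautphenne and Minuesa showed that this condition biases the usual estimators \cite{BHM0}. In \cite{BHM} they corrected the bias, obtaining least squares estimators that are consistent given survival (\emph{$C$-consistent}) and asymptotically normal. Related results for birth-and-death processes appear in \cite{HH,LGK}. All of these fix the model and let the observation time tend to infinity. In that limit the population has spent almost all its history at equilibrium, so the theory does not cover a population that is still growing. That case is examined in \cite{BHM} by simulation and bootstrap, and efficiency is left open there.

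In this paper we allow $K$ and $n$ to vary together. Let $\mu=m(0)>1$, so that a surviving population has size of order $\mu^n$ until it approaches $K$. For the standard two-parameter models, the smallest achievable relative error in $K$ has the following order.
\begin{center}
\begin{tabular}{ll}
\hline
Stage of the population & Relative error\\ \hline
$\mu^n=O(K^{2/3})$ & no consistent estimator exists\\
$K^{2/3}\ll\mu^n\le K$ & $K\mu^{-3n/2}$\\
$\mu^n\ge K$ & $\{K(1+n-\log_\mu K)\}^{-1/2}$\\ \hline
\end{tabular}
\end{center}
Thus $K$ can be estimated while the population is a vanishing fraction of it. Theorem~\ref{t1} gives the threshold for a general smooth model. Theorem~\ref{t2} shows that the estimator of \cite{BHM} has the stated rates, and that one confidence interval is valid in all regimes above the threshold. Theorem~\ref{t3} gives the matching lower bounds and efficiency. The main tool is a bound on the effect of conditioning, and on its derivatives in the parameters, that is uniform in $K$ (Lemma~\ref{l2}).

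The exponent $2/3$ has appeared in epidemic models. It marks the range of the branching approximation to the Reed--Frost process \cite{BU}. Baek et al.\ \cite{Baek} found it to be the threshold for learning the population size in the Bass and SIR models, observed event by event; this is the closest precedent for Theorem~\ref{t1}. To our knowledge, the general exponent, the theory uniform in $(n,K)$ under conditioning, and the efficiency result are new. The description of a surviving trajectory as a Galton--Watson phase, followed by an almost deterministic rise and then by Gaussian fluctuations, comes from \cite{Kl,HJK,CJK}. Non-existence of consistent estimators for other branching models is proved by comparing laws in \cite{Lo,BHK}, and least squares for PSDBPs that grow without bound is studied in \cite{LJJ}.

Section~\ref{s2} describes the models and Section~\ref{s3} the estimators. The results are stated in Section~\ref{s4}, discussed in Section~\ref{s5}, and proved in Section~\ref{s6}.

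\section{Background}\label{s2}

\subsection{Parametric families of PSDBPs}

The parameter is $\theta=(\beta,K)$, where $\beta$ lies in a compact set $\B\subset\R^d$. The mean offspring is
\[
m(z,\theta)=M(z/K,\beta),\qquad\text{and}\qquad \mu=\mu(\beta):=M(0,\beta).
\]
The offspring distribution at size $z$ is $\pi(m(z,\theta),\mu)$, where $\pi(m,\mu)$ is a known family of laws on $\N_0$ with mean $m$. With $x=z/K$, we write $p_k(x,\beta)$ for its probabilities and $\sigma^2(x,\beta)$ for its variance. We often omit $\beta$, and primes on functions denote derivatives in $x$.

\begin{ass}\label{a1}
The following hold uniformly for $\beta$ in a neighbourhood of $\B$.
\begin{enumerate}[label=(C\arabic*)]
\item $M$ is infinitely differentiable, $M'(x)<0$ and $M(x)\ge e^{-C(1+x)}$ for $x\ge0$, and $M(1)=1$.
\item The map $f(x)=xM(x)$ satisfies $f'(1)>-1$, and all its positive orbits converge to $1$.
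\item The laws $\pi(m,\mu)$ are indexed by an open set. They have a common support, which contains $0$ and its own greatest common divisor $h$. On this support, each derivative of $\log\pi_k(m,\mu)$ is $O(1+k)$, locally uniformly in $(m,\mu)$.
\item $p_k(x,\beta)\le Ce^{-ck}$ for all $x\ge0$, and each derivative of $\log p_k(x,\beta)$ is bounded by a polynomial in $x+k$.
\end{enumerate}
\end{ass}

Assumption~\ref{a1} is in force throughout. The initial size $Z_0\in h\N$ is fixed. The parameter space is $\Theta=\B\times[K_0,\infty)$, where $K_0$ is a sufficiently large constant depending only on the family and on $Z_0$.

\subsection{The $Q$-process}

Let $Q$ be the transition matrix restricted to $h\N$, where it is irreducible and aperiodic. Let $\rho$ be its convergence norm and $v$ its positive eigenvector, so that $Qv=\rho v$ \cite{Go}, and set $v(0)=0$. The \emph{$Q$-process} has transition probabilities $Q\up_{zy}=Q_{zy}v(y)/(\rho v(z))$. Equivalently, its law $\PP\up$ satisfies
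\begin{equation}\label{dens}
\frac{d\PP\up}{d\PP}\Big|_{\F_t}=\frac{v(Z_t)}{\rho^t\,v(Z_0)},\qquad \F_t=\sigma(Z_0,\dots,Z_t).
\end{equation}
We write $z\,m\up(z,\theta)$ and $V\up(z,\theta)$ for the mean and variance of one step of this process from $z$.

\subsection{Motivating examples}\label{ex}

The Beverton--Holt, Ricker and Hassell models have, respectively,
\[
M(x)=\frac{\mu}{1+(\mu-1)x},\qquad M(x)=\mu^{1-x},\qquad M(x)=\frac{\mu}{\{1+(\mu^{1/\nu}-1)x\}^{\nu}} .
\]
Condition (C2) holds for all $\mu>1$ in the first model, for $1<\mu<e^2$ in the second, and for instance for $0<\nu<1$ in the third. Conditions (C3) and (C4) hold for Poisson offspring, and for the zero-inflated geometric and binary splitting laws of \cite{BHM} (the latter with $\mu<2$). The two black robin models of \cite{BHM} also satisfy Assumption~\ref{a1}. Their offspring laws have finite support and are determined by the mean, $f$ is increasing, and $M$ is a constant adult survival probability plus a multiple of a Beverton--Holt or Ricker function.

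\section{Weighted least squares estimators}\label{s3}

Let $\widehat\theta_n=(\widehat\beta_n,\widehat K_n)$ minimise, over $\Theta$,
\begin{equation}\label{ls}
S_n(\theta)=\sum_{t<n}Z_t^{-1}\{Z_{t+1}-Z_t\,m\up(Z_t,\theta)\}^2 .
\end{equation}
This is the estimator of \cite{BHM} with the weights recommended there. Let $\nabla$ be the gradient in $(\beta,\log K)$, and put
\[
\widehat H=\sum_{t<n}Z_t\,\nabla m\up(\nabla m\up)^{\top},\qquad
\widehat\Sigma=\sum_{t<n}V\up\,\nabla m\up(\nabla m\up)^{\top},
\]
with all functions evaluated at $(Z_t,\widehat\theta_n)$. The standard error $\widehat s_n$ of $\log\widehat K_n$ is the square root of the last diagonal entry of $\widehat H^{-1}\widehat\Sigma\widehat H^{-1}$.

The \emph{reweighted} estimator $\check K_n$ is obtained by dividing the $t$th term of \eqref{ls} by $\sigma^2(Z_t/\widehat K_n,\widehat\beta_n)$ and minimising again.

\section{Asymptotic properties}\label{s4}

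We let $n\to\infty$ along arbitrary sequences $\theta_n=(\beta_n,K_n)$, and write $\mu_n=\mu(\beta_n)$. All probabilistic statements in this section refer to $\PP_{\theta_n}(\,\cdot\mid Z_n>0)$. An estimator $K_n^*$ is \emph{$C$-consistent along $(\theta_n)$} if $K_n^*/K_n\to1$ in probability.

Define the \emph{order} of the model as the least integer $j$ with the following property: if $\beta,\beta'\in\B$ and $K,K'>0$, and the functions $z\mapsto M(z/K,\beta)$ and $z\mapsto M(z/K',\beta')$ have the same derivatives of orders $0,\dots,j$ at zero, then $K=K'$. Clearly $j\ge1$.

\begin{thm}[Threshold for $C$-consistency]\label{t1}
Suppose that the model has finite order $j$, and let $K_n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu_n^n/K_n^{2j/(2j+1)}\to\infty$, then $\widehat\theta_n$ exists with probability tending to one, and $\widehat K_n$ is $C$-consistent along $(\theta_n)$.
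\item There are $\beta,\beta'\in\B$ with a common value of $\mu$, and $\kappa\ne1$, such that whenever $\mu^n=O(K_n^{2j/(2j+1)})$, no estimator is $C$-consistent along both $(\beta,K_n)$ and $(\beta',\kappa K_n)$.
\end{enumerate}
\end{thm}

\begin{remark}
The order is finite whenever $M$ is real analytic. Indeed, the triples $(\beta,\beta',K'/K)$ for which the derivatives agree up to order $j\ge1$ are cut out of a fixed compact set by analytic equations. By the Noetherian property these sets are eventually constant in $j$, and agreement to all orders forces $K=K'$.
\end{remark}

\begin{remark}\label{r2}
The Beverton--Holt and Ricker models each have order one, but their union has order two. To see this, write $m(z)=a_0+a_1z+a_2z^2+\cdots$. The two models share $(a_0,a_1)$ when their capacities are $K$ and $K\log\mu/(\mu-1)$, while $a_0a_2/a_1^2$ equals $1$ and $1/2$ respectively. Not knowing which model holds therefore moves the threshold from $K^{2/3}$ to $K^{4/5}$.
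\end{remark}

To obtain rates we need a non-degenerate parametrisation. We call the model \emph{regular} if $\B$ has non-empty interior and the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item For $x_*=0$ and for $x_*=1$, the map from $(\beta,\lambda)$ to the Taylor coefficients $a=(a_0,\dots,a_d)$ of $x\mapsto M(xe^{-\lambda},\beta)$ at $x_*$ is injective and has an invertible differential.
\item For $x_*=0$ and $\lambda=0$, the map $\beta\mapsto(a_0,\dots,a_{d-1})$ has an invertible differential.
\end{enumerate}
A regular model has order $d$. The Beverton--Holt and Ricker models are regular with $d=1$, because $1/m$ and $\log m$, respectively, are affine in $z$. The black robin models follow in the same way. The Hassell model is regular with $d=2$, as one sees by differentiating $\log m=\log\mu-\nu\log(1+bz)$ twice in $z$. Define
\[
\delta_n(\theta)=\Big\{\sum_{t<n}\frac{\min(\mu^t,K)^{2d+1}}{K^{2d}}\Big\}^{-1/2}.
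\]
Then $\delta_n:=\delta_n(\theta_n)\to0$ if and only if $\mu_n^n/K_n^{2d/(2d+1)}\to\infty$. Fix a compact subset $\B_0$ of the interior of $\B$, and let $\Theta_0=\B_0\times[2K_0,\infty)$.

\begin{thm}[Uniform $C$-normality]\label{t2}
Let the model be regular, and let $\theta_n\in\Theta_0$ be any sequence with $\delta_n\to0$. Then $\widehat\beta_n-\beta_n\to0$ in probability, $\log(\widehat s_n/\delta_n)$ is bounded in probability, and
\[
\widehat s_n^{\,-1}\log(\widehat K_n/K_n)\Rightarrow \mathcal N(0,1).
\]
Suppose in addition that $\beta_n\to\beta$ and $K_n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $d=1$ and $\mu_n^n=o(K_n)$, then
\[
\frac{Z_n^{3/2}}{K_n}\log\frac{\widehat K_n}{K_n}\Rightarrow
\mathcal N\Big(0,\frac{\sigma^2(0)(\mu^3-1)(\mu+1)^2}{\mu\,M'(0)^2}\Big).
\]
\item If $n-\log_{\mu_n}K_n\to\infty$ and $n=o(K_n^2)$, then
\[
\sqrt{K_n(n-\log_{\mu_n}K_n)}\,\log\frac{\widehat K_n}{K_n}\Rightarrow\mathcal N\Big(0,\frac{\sigma^2(1)}{M'(1)^2}\Big).
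\]
\end{enumerate}
\end{thm}

Since the sequence is arbitrary, the coverage of the interval $\widehat K_n\exp(\pm1.96\,\widehat s_n)$ tends to its nominal level uniformly over all $(n,\theta)$ with $\theta\in\Theta_0$, as $\delta_n(\theta)\to0$.

\begin{remark}
Constant sequences recover the setting of \cite{BHM}. There, identifiability and bounds on the derivatives of $m\up$ are assumed. For $K\ge K_0$ we derive them from conditions on the offspring law.
\end{remark}

We use the standard notion of efficiency under local asymptotic mixed normality. An estimator $K_n^*$ is \emph{efficient along $(\theta_n)$} if every subsequence has a further subsequence on which there are local alternatives $\theta_n(u)$, with $\theta_n(0)=\theta_n$ and $\delta_n^{-1}\log(K_n(u)/K_n)\to \ell^\top u$ for some vector $\ell$, such that:
\begin{itemize}
\item the log-likelihood ratio of the conditioned laws of the counts is $u^\top U_n-\frac12u^\top J_nu+o_P(1)$;
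\item $(U_n,J_n)\Rightarrow(J^{1/2}\mathcal G,J)$, where $J$ is positive definite and independent of the standard normal vector $\mathcal G$;
\item $\delta_n^{-1}\log(K_n^*/K_n)=\ell^\top J_n^{-1}U_n+o_P(1)$.
\end{itemize}
Such an estimator attains the local asymptotic minimax bound for every bounded, symmetric, bowl-shaped loss \cite{Je}.

\begin{thm}[Optimality]\label{t3}
Let the model be regular.
\begin{enumerate}[label=(\roman*)]
\item There are $c>0$ and $n_0$ such that, for every $n\ge n_0$ and $\theta\in\Theta_0$, some $\theta'\in\Theta$ with $\log(K'/K)=2c\min(\delta_n(\theta),1)$ has the following property. Every estimator of $\log K$ has error at least $c\min(\delta_n(\theta),1)$, with conditional probability at least $1/4$, under $\theta$ or under $\theta'$.
\item If $\theta_n\in\Theta_0$, $K_n\to\infty$, $\delta_n\to0$ and $n=o(K_n^2)$, then $\check K_n$ is efficient. If also $|n-\log_{\mu_n}K_n|\to\infty$, then $\widehat K_n$ is efficient.
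\end{enumerate}
\end{thm}

\section{Discussion}\label{s5}

In a two-parameter model, each further generation of growth divides the error in $K$ by $\mu^{3/2}$. Once the population has levelled off, the error decreases only as the inverse square root of the time spent at equilibrium. Early precision depends on the model being correct, however. Between the two thresholds of Remark~\ref{r2}, the Beverton--Holt and Ricker fits both give narrow intervals, the intervals are disjoint, and the counts cannot decide between them.

The results have limits. They require a stable equilibrium and a growth rate bounded away from one, and they exclude environmental noise and counting errors. We have not computed $K_0$, so for a population as small as the black robins the limit laws are only a guide. For bounded $K$, and for $n$ of order $K^2$ or more, we obtain the optimal rate but do not claim the optimal constant.

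\section{Proofs}\label{s6}

Constants $C,c>0$ and $\gamma\in(0,1)$ may change from line to line. They do not depend on $\theta,z,t$ or $n$. They, and $K_0$, may depend on the orders of moments and derivatives, of which only finitely many are used. Put
\[
X_t=Z_t/K,\qquad Y_t=\sqrt K\,(X_t-1).
\]
By (C1) we can fix $0<x_-<1<x_+$, with $x_+$ as large as we wish, so that $f([0,x_+])\subset[0,x_+)$ and $f([x_-,x_+])\subset(x_-,x_+)$ for all $\beta$. Bernstein's inequality applies to sums of offspring by (C4). For $x$ in a compact set, $p_0$ and $p_h$ are bounded below. The offspring characteristic function then has modulus at most $e^{-cu^2}$ on $|u|\le\pi/h$, and the local limit theorem holds uniformly.

We need three lemmas, on the unconditioned process, the $Q$-process, and the shape of a surviving trajectory.

\begin{lem}\label{l1}
Fix $k\ge1$ and $s<1$ close enough to $1$. For $K\ge K_0$:
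\begin{enumerate}[label=(\alph*)]
\item $\EE_zZ_t^k\le C(z\mu^t)^k$ and $\EE_zZ_t^k\le\gamma^tz^k+CK^k$.
\item If $z\le x_+K$ and $t\le K^2$, then $\PP_z(\max_{i\le t}X_i>x_+)\le e^{-cK}$,
\[
\PP_z(Z_t=0)\le s^z+e^{-cK},\qquad \EE_z[s^{Z_t};Z_t>0]\le\gamma^t+e^{-cK}.
\]
\item If $l\le x_-K$, then $\PP_z(0<Z_i<l\text{ for all }i\le t)\le Cl\gamma^t$.
\item If $C\log K\le t\le K^2$, then $\EE_z[|Y_t|^k;Z_t>0]\le C+K^{-2k}(z/K)^k$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l1}.}
We have $\EE_zZ_1^k\le(zm(z))^k+Cz^{k-1}$. Since $m\le\mu$, induction on $k$ gives the first bound in (a). The right side is at most $\gamma z^k$ for $z>x_+K$ and at most $CK^k$ otherwise, which gives the second.

Call a step from $X_t\le x_+$ \emph{good} if $|X_{t+1}-f(X_t)|\le\eta$. It fails to be good with probability at most $e^{-cK}$. For small fixed $\eta$, good steps preserve $[0,x_+]$ and $[x_-,x_+]$. By (C2) and compactness, a bounded number of them take $[x_-,x_+]$ into a neighbourhood $\mathcal U$ of $1$, which they preserve and on which $|f(x)-1|\le\gamma|x-1|$.

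For $x\le x_-$ the offspring mean is at least $M(x_-)>1$, so the offspring generating function at $s$ is at most $\gamma s$. Hence $\EE_zs^{Z_1}\le\gamma s^z$ for $1\le z\le x_-K$. Stopping on leaving $(0,x_-K)$ gives (b).

For large $z\le x_-K$, Bernstein's inequality gives $\EE_z(1+Z_1)^{-1}\le\gamma(1+z)^{-1}$. So for a large constant $A$, the function $W(z)=(1+z)^{-1}+As^z$ satisfies $\EE_zW(Z_1)\le\gamma W(z)$ for all $1\le z\le x_-K$. This gives (c).

For (d), first let $z\le x_+K$. Outside an event of probability $CK\gamma^t+e^{-cK}$, a surviving path is in $\mathcal U$ from time $t/2+C$ to time $t$. There $|Y_{i+1}|\le\gamma|Y_i|+\sqrt K|X_{i+1}-f(X_i)|$, and the last term has bounded moments. The exceptional event is handled by (a) and the Cauchy--Schwarz inequality. If $z>x_+K$, paths that stay above $x_+K$ until time $t/2$ contribute at most $CK^{k/2}\gamma^t(z/K)^k$, and the strong Markov property deals with the others. \qed

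\medskip
We write $\eps(z)$ for any function of the form
\[
\eps(z)=Ce^{-cz}\quad(z\le x_+K),\qquad \eps(z)=Cz^C\quad(z>x_+K).
\]
Multiplying such a function by a power of $z$, or by another such function, gives a function with a bound of the same form. Choose $z^*\in h\N$ with $|z^*-K|\le 2h$, and normalise $v(z^*)=1$. The symbol $\partial$ denotes a partial derivative in $(\beta,\log K)$ of any fixed order, including zero, with $z$ and $z^*$ held fixed.

\begin{lem}\label{l2}
Fix $k,q\ge1$. For $K\ge K_0$:
\begin{enumerate}[label=(\alph*)]
\item $|\partial\log\rho|\le Ce^{-cK}$, $|\partial\log v(z)|\le\eps(z)$, and $v(z)\le2+z/K$.
\item $|\partial(m\up-m)(z)|+|V\up(z)-z\sigma^2(z/K)|\le\eps(z)$, and $m\up(z)\le1-c$ for $z>x_+K$. For real $u$,
\[
\big|\EE\up_ze^{iu(Z_1-zm\up(z))}-e^{-u^2z\sigma^2(z/K)/2}\big|\le Cz|u|^3\,1_{\{z\le x_+K\}}+u^2\eps(z).
\]
\item $\EE\up|Y_t|^k+\EE[|Y_t|^k\mid Z_t>0]\le C$ for all $t\ge C\log K$, and $\sum_{t<n}\EE\up\eps(Z_t)\le C(1+nK^{-q})$.
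\item On $\F_n$, the total variation distance between $\PP\up$ and $\PP(\,\cdot\mid Z_n>0)$ is at most $C(\gamma^n+K^{-1})$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l2}.}
\emph{Step 1: a formula for $v$.} Let $\tau$ be the first $t\ge1$ with $Z_t\in\{0,z^*\}$, and let $L=\lceil C\log K\rceil$ with $C$ large. Lemma~\ref{l1}(d) and the local limit theorem give $\PP_z(\tau\le L+1)\ge cK^{-1/2}$ for $z\le K^2$. Also $\EE_zZ_{L+1}\le CK+z/10$. Treating $z\le K^2$ and $z>K^2$ separately, we get
\[
\EE_z[1+Z_{L+1}/K^2;\ \tau>L+1]\le(1-cK^{-1/2})(1+z/K^2).
\]
Hence $\PP_z(\tau>t)\le Cze^{-t/K}$. With $S=\sum_{t\le\tau}Z_t$, Lemma~\ref{l1}(a) then yields
\begin{equation}\label{mom}
\EE_z[w^\tau S^k]\le C(z+K)^C\qquad\text{for }0<w\le e^{1/(4K)}.
\end{equation}
Let $F(z,w)=\EE_z[w^\tau;Z_\tau=z^*]$. By Lemma~\ref{l1}(b), $F(z,1)\ge1-s^z-e^{-cK}$ for $z\le x_+K$. So the equation $F(z^*,w)=1$ has a root $w\in[1,1+2e^{-cK}]$, at which the derivative in $w$ is finite and at least $1/2$. By the first-passage representation of the eigenvector \cite[Chapter 6]{Se}, this root is $1/\rho$, and $v(z)=F(z,1/\rho)$. The tail bound on $\tau$ gives $0\le v(z)-F(z,1)\le Cze^{-cK}$. Therefore $v(z)\le2+z/K$ for all $z$, and
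\[
v(z)\ge c,\qquad|v(z)-1|\le Ce^{-cz}\qquad\text{for }z\le x_+K .
\]

\emph{Step 2: derivatives for $z\le x_+K$.} By (C4), $|\partial Q_{zy}|\le C(z+y)^CQ_{zy}$. Thus any path whose counts sum to $S$ satisfies
\begin{equation}\label{path}
|\partial\,\PP(\text{path})|\le CS^C\,\PP(\text{path}).
\end{equation}
By \eqref{mom} we may differentiate $F$ path by path. The implicit function theorem then bounds every derivative of $\rho$ and of $v(z)$ by a power of $K$.

We now interpolate. Suppose that a function is $O(e^{-cl})$ on a box with sides at least $c/l$, and that each of its derivatives is bounded by a power of $l$. Then each derivative is $O(e^{-c'l})$ for some $c'>0$. This follows by repeated use of $\|\phi'\|_\infty\le2\|\phi\|_\infty/\eta+\eta\|\phi''\|_\infty$, with $\eta$ exponentially small. Taking $l=K$ proves the claim for $\rho$, and for $v(z)$ when $z>x_-K/2$.

For smaller $z$, let $l_i=2^iz$ for $0\le i\le I$, where $I$ is the last index with $l_I\le x_-K/2$. Let $\psi_i$ be the probability of ever reaching $[l_i,\infty)$ from $z$, so that $\psi_0=1$. The proof of Lemma~\ref{l1}(b) and Step 1 give
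\[
0\le\psi_i-\psi_{i+1}\le s^{l_i},\qquad |v(z)-\psi_I|\le Ce^{-cK}.
\]
By \eqref{path} and Lemma~\ref{l1}(c), each derivative of $\psi_i$ is bounded by a power of $l_i$, on a box of fixed size. Interpolating each difference and summing gives $|\partial(v(z)-1)|\le Ce^{-cz}$.

\emph{Step 3: $z>x_+K$.} Fix $b<1$ with $b>\max_\beta M(x_+,\beta)$. By (C1) and (C4), $\PP_z(Z_1>0)\ge c\,m(z)^2\ge e^{-Cz/K}$, whereas $\PP_z(Z_1>bz)\le e^{-cz}$. So $\PP_z(0<Z_1\le bz)\ge e^{-Cz/K}$, and iterating $v\ge Qv$ gives $v(z)\ge e^{-Cz/K}$. Consequently
\[
\EE\up_zZ_1^k\le(bz)^k+Cz^{k+1}e^{-cz+Cz/K}\le\gamma z^k ,
\]
and in particular $m\up(z)\le1-c$. This geometric descent, followed by \eqref{mom} once the path is below $x_+K$, gives $\EE\up_zS^k\le Cz^C$. By \eqref{path}, $|\partial v(z)|/v(z)\le CK^C\EE\up_zS^C\le Cz^C$. This completes (a).

\emph{Step 4: proof of (b).} For $z\le x_+K$, the probability that $Z_1\notin[cz,x_+K]$ is at most $Ce^{-cz}$. By (a), the variable $v(Z_1)/(\rho v(z))-1$ and its derivatives are therefore $O(e^{-cz})$ in $L^2(\PP_z)$. With \eqref{path}, this gives the bounds on $m\up$ and $V\up$. It also shows that the centred characteristic functions of $Z_1$ under $\PP_z$ and $\PP\up_z$ differ by at most $u^2\eps(z)$, as one sees by integrating $e^{iuy}-1-iuy$. Under $\PP_z$, comparing the $z$ factors one at a time with Gaussian factors costs $Cz|u|^3$. For $z>x_+K$ only polynomial bounds are claimed, and they follow from Step 3.

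\emph{Step 5: proof of (c) and (d).} Let $A_t=\EE[1+|Y_t|^k;Z_t>0]$. Since $v\ge c$ on $[1,x_+K]$ and $\EE v(Z_t)=\rho^tv(Z_0)$,
\[
\PP(Z_t>0)\le C\rho^t+CK^{-k/2}A_t .
\]
Lemma~\ref{l1}(d) now gives $A_{t+L}\le C\rho^t+A_t/4$, and also $A_t\le C$ for $L\le t\le 2L$. As $\rho^L\ge1/2$, we obtain $A_t\le C\rho^t$ for all $t\ge L$. The Cauchy--Schwarz inequality applied to $\EE v(Z_t)$ gives $\PP(Z_t>0)\ge c\rho^t$. The moment bounds in (c) follow from \eqref{dens}.

By these bounds with $k$ large, $\eps(Z_t)$ has mean $O(K^{-q})$ for $t\ge L$, both under $\PP\up$ and given $Z_t>0$. For $t<L$, both means are $O(\gamma^t+e^{-cK})$ by Lemma~\ref{l1}(a,b). This proves (c). Finally, the density of $\PP\up$ with respect to the conditioned law is proportional to $v(Z_n)$, and $|v-1|\le\eps$. This proves (d). \qed

\medskip
From now on we drop the index $n$ from the parameters. We pass to subsequences freely, and assume that $\beta$ converges. When $K\to\infty$, Lemma~\ref{l2}(d) lets us work under $\PP\up$. Put
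\[
N=\mu^n,\qquad T=\lfloor\log_\mu K\rfloor,\qquad n'=n-T,\qquad t_0=\lfloor T/4\rfloor,\qquad x_t=f^{t-t_0}(X_{t_0}),
\]
where $f^i$ is the $i$th iterate of $f$. The orbit $(x_t)_{t\ge t_0}$ is $\F_{t_0}$-measurable. Let $Y$ be centred normal with variance $\sigma^2(1)/(1-f'(1)^2)$.

\begin{lem}\label{l3}
Let $K\to\infty$. Under $\PP\up$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item For fixed $L$, uniformly in $t_0\le t\le T+L$, we have $\log(Z_t/\mu^t)=O_P(1)$ and $X_t/x_t=1+o_P(1)$.
\item Let $n'\to\infty$, and let $\phi$ be continuous with polynomial growth. For integers $k\ge1$,
\[
\sum_{t<n}Z_t(X_t-1)^k\phi(X_t)=K\Big\{\sum_{t\ge t_0}x_t(x_t-1)^k\phi(x_t)+o_P(1)\Big\}+n'K^{1-k/2}\{\phi(1)\EE Y^k+o_P(1)\}.
\]
For $k=0$ the same holds without the first term. If $n'\ge\log^3K$, the empirical law of $(Y_t)_{T\le t<n}$ converges in probability to the law of $Y$.
\end{enumerate}
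\end{lem}

\noindent\textbf{Proof of Lemma \ref{l3}.}
For $t\le K^2$ the density \eqref{dens} is bounded in $L^2$. So up to that time we may argue under $\PP$, on the event $Z_{t_0}>0$.

Until time $t_0$, the process can be coupled with the Galton--Watson process with offspring law $\pi(\mu,\mu)$. The coupling fails with probability at most $C\sum_{t<t_0}\EE Z_t^2/K=O(K^{-1/2})$. The normalised Galton--Watson martingale converges in $L^2$, uniformly in $\beta$, and its limit is positive on survival. Late extinction is uniformly unlikely by Lemma~\ref{l1}(b). Hence $\log(Z_{t_0}/\mu^{t_0})$ is tight on $\{Z_{t_0}>0\}$.

By Bernstein's inequality, with probability tending to one, $X_{t+1}=f(X_t)(1+O(K^{-1/20}))$ and $X_t\le x_+$ for all $t_0\le t\le T+L$. Over this range $\sum_t(X_t+x_t)=O_P(1)$, because $f(x)\le\mu x$. Since $\log M$ is Lipschitz on $[0,x_+]$,
\[
|\log(X_{t+1}/x_{t+1})|\le\{1+C(X_t+x_t)\}\,|\log(X_t/x_t)|+CK^{-1/20},
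\]
and $|\log(x_{t+1}/(\mu x_t))|\le Cx_t$. These two inequalities prove (a).

For (b), the times $t<t_0$ contribute $o_P(K)$, and (a) covers $t_0\le t\le T+L$. The path enters $\mathcal U$ at time $T+O_P(1)$. After that, $|X_{t+1}-1|\le\gamma|X_t-1|+K^{-1/3}$ until time $\log^2K$, with probability tending to one. For $k\ge1$, letting $L\to\infty$ shows that the times $t\le\log^2K$ produce the first term.

At later times, $Y_t$ has bounded moments by Lemma~\ref{l2}(c). Its transition kernel converges, locally uniformly, to that of the autoregression $y\mapsto f'(1)y+\mathcal N(0,\sigma^2(1))$. If $n'\ge\log^3K$, every limit of the empirical law is invariant for this kernel, so it is the law of $Y$. Uniform integrability gives the second term. If $n'<\log^3K$ and $k\ge1$, both this stretch and the second term are $o_P(K)$. The case $k=0$ follows because $X_t\to1$ in probability as $t-T\to\infty$. \qed

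\medskip
Under $\PP\up$, the residuals $e_t=Z_{t+1}-Z_tm\up(Z_t,\theta)$ are martingale differences. Write $\|G\|^2=\sum_{t<n}Z_tG(Z_t)^2$. In the consistency arguments, $\theta'$ is any parameter with $S_n(\theta')\le S_n(\theta)$, and $G=m\up(\cdot,\theta')-m\up(\cdot,\theta)$. All bounds are uniform over such $\theta'$. They confine $\theta'$ to a compact set, and so they also prove that the minimum is attained. Let $n_z$ be the number of visits to $z$ before time $n$. Expanding $S_n$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{basic}
\|G\|^2\le2\sum_{t<n}e_tG(Z_t),\qquad
\frac{\|G\|^2}{4}\le R_n:=\sum_{z:\,n_z>0}\frac{(\sum_{t<n:Z_t=z}e_t)^2}{z\,n_z}\le\sum_{t<n}\frac{e_t^2}{Z_t}=O_P(n).
\end{equation}

We also use the following deterministic fact.
\begin{itemize}
\item[(I)] Let $K\to\infty$. Suppose that $G(z_i)\to0$ and $z_i/K\to y_i$ for each $i\ge1$, where the $y_i\in(0,1)$ are distinct and tend to zero. Then $K'/K\to1$ if the order is finite, and $\beta'-\beta\to0$ if the model is regular.
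\end{itemize}
To prove it, apply Lemma~\ref{l2}(b). If $K'/K\to0$, then $m\up(z_i,\theta')<1<M(y_i)$, a contradiction. If $K'/K\to\infty$, then the limit of $m\up(z_i,\theta')$ does not depend on $i$, which contradicts (C1). Otherwise the two limiting mean functions agree at every $y_i$, so all their derivatives at zero agree.

\medskip
\noindent\textbf{Proof of Theorem \ref{t1}.}
(i) If $n'\to\infty$, then $\|G\|^2=o_P(n'K)$ by \eqref{basic}. So there is a time $t$ with $X_t=1+o_P(1)$ and $m\up(Z_t,\theta')=1+o_P(1)$. Lemma~\ref{l2}(b) and (C1) give $K'/K\to1$. If $n'$ is bounded, then $\|G\|^2=o_P(K)$. We conclude from Lemma~\ref{l3}(a) and (I), applied to the counts $Z_{T-i}$ with $i$ large.

Now let $n'\to-\infty$. Put $D_i=N^{1/2}(N/K)^i$, so that $D_0\ge\dots\ge D_j\to\infty$. By \eqref{basic}, $G=O_P(\sqrt{\log K/N})$ at $Z_{n-1}$ and $Z_{n-2}$. In particular $m\up(Z_{n-1},\theta')>1$, so $Z_{n-1}\le x_+K'$. With probability tending to one, all earlier counts are smaller. Subtracting the two values of $G$, and using $M'\le-c$ on $[0,x_+]$, gives
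\[
K/K'=O_P\big(1+\sqrt{\log K}/D_1\big).
\]
It follows that $(1+K/K')^{j+1}N/K\to0$ in probability. This is clear if $D_1^2\ge\log K$, and otherwise $N/K\le K^{-1/4}$. Taylor's formula and Lemma~\ref{l2}(b) therefore give, uniformly in $t<n$,
\[
G(Z_t)=\sum_{i=0}^jb_iX_t^i+r_t,\qquad|r_t|\le o_P(1)X_t^j+Ce^{-cZ_t}.
\]
Here the $b_i$ are the Taylor coefficients at zero of $M(xK/K',\beta')-M(x,\beta)$. Let $B=\max_iD_i|b_i|$.

The last $j+1$ counts are of order $N$, and their successive ratios tend to $\mu$. The corresponding Vandermonde matrix is invertible, so $B\le O_P(1)\|\sum_ib_iX^i\|$. Summing geometric series and using Lemma~\ref{l2}(c), we get $\|r\|=o_P(D_j)$ and $\sum_t|e_tG(Z_t)|\le O_P(1)B+o_P(D_j)$. The first inequality in \eqref{basic} now gives $B^2\le O_P(1)B+o_P(D_j^2)$. Hence $B=o_P(D_j)$, and every $b_i\to0$. Since $b_1\to0$ and $M'(0)\ne0$, the ratio $K'/K$ stays in a compact subset of $(0,\infty)$. By the definition of the order, its only limit point is $1$.

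(ii) By the minimality of $j$, there are $\beta,\beta'$ and $\kappa\ne1$ with $|M(x,\beta)-M(x/\kappa,\beta')|\le Cx^j$ on $[0,1]$. In particular they have the same $\mu$. By (C3), the Kullback--Leibler divergence between the two offspring laws is at most $Cx^{2j}$. Stop both processes when they first exceed $K$. By Lemma~\ref{l1}(a), this happens by time $n$ with probability $O(N/K)\to0$, and the divergence between the stopped, unconditioned laws is at most
\[
C\sum_{t<n}\EE Z_t^{2j+1}/K^{2j}=O(N^{2j+1}/K^{2j})=O(1).
\]
Suppose that an estimator were $C$-consistent along both sequences. Consider the event that $Z_n>0$, no count exceeds $K$, and the estimate is closer to $K$ than to $\kappa K$. By Lemma~\ref{l1}(b), its probability is bounded below under the first law. It tends to zero under the second. This contradicts the bound on the divergence. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.}
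Steps 1--4 treat $K\to\infty$. We distinguish two cases:
\[
\begin{array}{lll}
\text{\emph{early}, with $n'$ bounded above:}&x_*=0,&D_i^2=N(N/K)^{2i};\\[2pt]
\text{\emph{late}, with $n'\to\infty$:}&x_*=1,&D_i^2=K+n'K^{1-i}.
\end{array}
\]
Let $D=\mathrm{diag}(D_0,\dots,D_d)$. In both cases $D_{i+1}\le CD_i$ and $D_d\to\infty$. The quantity $\delta_n^{-1}$ has the order of $D_d$ in the early case, and of $D_0$ in the late case.

\emph{Step 1: consistency.} In the early case, the proof of Theorem~\ref{t1} and (A1) give $\beta'-\beta\to0$ as well as $K'/K\to1$.

In the late case we need a better bound on $R_n$. The residuals at successive visits to a state are independent and identically distributed. By Doob's inequality on dyadic blocks, each state with $|z-K|\le K^{2/3}$ contributes at most $C\log n$ to $\EE\up R_n$. By Lemma~\ref{l2}(c), all other states together contribute at most $C(\log K+nK^{-d})$. Hence $\|G\|^2=o_P(D_d^2)$.

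If $n'\le K^d$, this is $o_P(K)$ and (I) applies. If $n'>K^d$, then by Lemma~\ref{l3}(b), $G=o_P(K^{-d/2})$ at $d+1$ visited states whose $Y$-values are bounded and separated. We already know that $K'/K\to1$. Polynomial interpolation then shows that the Taylor coefficients of orders $0,\dots,d$ at $x=1$ of the two mean functions differ by $o_P(1)$. By (A1), $\beta'-\beta\to0$.

\emph{Step 2: the information matrix.} We use the coefficients $a$ of (A1) as coordinates, with $\lambda=\log(K'/K)$ and $x=z/K$. Let $a^0$ be the true value. On a fixed neighbourhood of $a^0$,
\[
m\up(z,a)=\sum_{i=0}^da_i(x-x_*)^i+r(z,a),
\]
where each derivative of $r$ in $a$ is bounded by $\omega(z):=C|x-x_*|^{d+1}+\eps(z)$. Here Lemma~\ref{l2}(b) is used with $2x_+$ in place of $x_+$. Let $g(x)=\nabla_am(z,a^0)$, so that $g_i(x)=(x-x_*)^i+O(|x-x_*|^{d+1})$ near $x_*$. Lemmas~\ref{l1}(a), \ref{l2}(c) and \ref{l3} give
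\begin{equation}\label{rem}
\|\omega\|=O_P(D_d),\qquad\|\eps\|=o_P(D_d).
\end{equation}

For a positive continuous function $\phi$ of polynomial growth, define
\[
H_\phi=D^{-1}\sum_{t<n}Z_t\,\phi(X_t)\,g(X_t)g(X_t)^\top D^{-1}.
\]
We claim that $H_\phi$ differs by $o_P(1)$ from an $\F_{t_0}$-measurable matrix, and that $H_\phi$ and $H_\phi^{-1}$ are $O_P(1)$.

In the early case, the terms with $t<n-L$ contribute $O(\mu^{-L})$ in expectation. In the remaining terms, Lemma~\ref{l3}(a) lets us replace $X_t$ by $x_t$. For $L$ large, the vectors $g(X_t)$ at the $d+1$ times following $n-L$ form, after diagonal scaling, a small perturbation of the Vandermonde matrix of $1,\mu,\dots,\mu^d$. The claim follows.

In the late case, let $P$ and $R$ be diagonal with $P_i=\sqrt K/D_i$ and $R_i=(1-P_i^2)^{1/2}$. Note that $P_0\to0$. Lemma~\ref{l3}(b) gives
\begin{equation}\label{gram}
H_\phi=P\,\Gamma P+\phi(1)\,R\,\Lambda R+o_P(1),\qquad\Lambda_{ik}=\EE Y^{i+k}.
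\end{equation}
Here $\Gamma_{ik}=\sum_{t\ge t_0}x_t\phi(x_t)g_i(x_t)g_k(x_t)$ for $i,k\ge1$, and row and column $0$ of $\Gamma$ vanish. The matrix $\Lambda$ is positive definite. By (A1) at zero, no non-trivial combination of the $g_i$ vanishes to order $d+1$ at zero. So the Vandermonde argument shows that $(\Gamma_{ik})_{i,k\ge1}$ has an inverse of size $O_P(1)$. Since $P_i^2+R_i^2=1$, the claim follows again.

\emph{Step 3: linearisation.} The random function $a\mapsto\sum_te_t\nabla_a^2r(Z_t,a)$ is a martingale in the Sobolev space of order $d+2$ on a ball around $a^0$. Its predictable quadratic variation is $O_P(D_d^2)$ by \eqref{rem}. By Lenglart's inequality and the Sobolev embedding, its supremum is $O_P(D_d)$. Since $\widehat a-a^0\to0$, we obtain
\[
D^{-1}\sum_{t<n}e_t\nabla_am\up(Z_t,\widehat a)=U+o_P(1),\qquad U:=D^{-1}\sum_{t<n}e_t\,g(X_t).
\]
Also, by \eqref{rem}, $\|\nabla_am\up(\cdot,a)-g\|=o_P(D_d)$ uniformly on the segment from $a^0$ to $\widehat a$. The equation $\nabla_aS_n(\widehat a)=0$ therefore becomes
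\begin{equation}\label{lin}
D(\widehat a-a^0)=H_1^{-1}U+o_P(1).
\end{equation}
By the same bounds and Lemma~\ref{l2}(b), in these coordinates $D^{-1}\widehat HD^{-1}=H_1+o_P(1)$ and $D^{-1}\widehat\Sigma D^{-1}=H_{\sigma^2}+o_P(1)$.

\emph{Step 4: the limit law.} The terms of $U$ with $t<t_0$ are negligible. Fix a vector $w$, and put $u_t=w^\top D^{-1}g(X_t)$. On $\{X_t\le x_+\}$ we have $|u_t|\le C/D_d\to0$. So the errors in the characteristic function bound of Lemma~\ref{l2}(b), taken at $u=u_t$, sum to $o_P(1)$. Hence the process
\[
\exp\Big\{\sum_{t_0\le t<k}\big(iu_te_t+\tfrac12u_t^2Z_t\sigma^2(X_t)\big)\Big\},\qquad t_0\le k\le n,
\]
stopped before its modulus exceeds a large constant, is a martingale up to a total error $o_P(1)$. By Step 2, its final modulus is asymptotically $\F_{t_0}$-measurable. It follows that $H_{\sigma^2}^{-1/2}U$ is asymptotically standard normal, conditionally on $\F_{t_0}$.

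We now return to $\lambda$. In the early case $|\widehat a-a^0|=O_P(1/D_d)$, and $\partial\lambda/\partial a_d\ne0$ by (A2). In the late case $a_0=M(e^{-\lambda},\beta')$, so $\lambda=(a_0-1)\chi(a)$ with $\chi$ smooth and $\chi(a^0)=-1/M'(1)$. In both cases the vector $\ell=\delta_n^{-1}D^{-1}\nabla_a\lambda(a^0)$ has length of order one, it changes by $o_P(1)$ when $a^0$ is replaced by $\widehat a$, and
\[
\delta_n^{-1}\log(\widehat K_n/K)=\ell^\top H_1^{-1}U+o_P(1),\qquad
\delta_n^{-2}\widehat s_n^{\,2}=\ell^\top H_1^{-1}H_{\sigma^2}H_1^{-1}\ell+o_P(1).
\]
This proves the main assertions when $K\to\infty$.

In case (i), $H_{\sigma^2}=\sigma^2(0)H_1+o_P(1)$ and
\[
(H_1)_{ik}=\frac{(Z_n/N)^{1+i+k}}{\mu^{1+i+k}-1}+o_P(1),\qquad i,k\in\{0,1\}.
\]
The last diagonal entry of the inverse is $(N/Z_n)^3(\mu^3-1)(\mu+1)^2/\mu+o_P(1)$, and $\partial\lambda/\partial a_1=-1/M'(0)$. This gives (i).

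In case (ii), $R_i\to0$ for $i\ge2$, and $\Lambda_{01}=0$. By \eqref{gram}, row $0$ of $H_\phi$ tends to $(\phi(1),0,\dots,0)$. Therefore
\begin{equation}\label{late}
D_0\log(\widehat K_n/K)=-\frac1{M'(1)D_0}\sum_{t<n}e_t+o_P(1),
\end{equation}
which gives (ii).

\emph{Step 5: bounded $K$.} By (A1), there are $d+1$ points of $(0,1)$ at which the gradients of $M(xe^{-\lambda},\beta)$ are independent. Consider the values of $m\up(\cdot,\theta')$ at the corresponding states. By Lemma~\ref{l2}(b), for large $K$ they form an injective function of $(\beta',\log K')$, with invertible differential, on a neighbourhood of fixed size. Together with (I), this shows that if $K_0$ is large, then $m\up(\cdot,\theta)$ determines $\theta\in\Theta$ and its gradients span $\R^{d+1}$.

Now let $\theta_n\to\theta_\infty\in\Theta_0$, and work under $\PP\up$. By Lemma~\ref{l2}(c), the empirical law of the counts is tight and has uniformly integrable powers. Its limits are invariant for $Q\up(\theta_\infty)$, so it converges to the stationary law of that chain, which charges every state of $h\N$.

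Each fixed state contributes $O_P(\log n)$ to $R_n$, and uniform integrability controls the large states. So $R_n=o_P(n)$, and $G(z)\to0$ for every $z$. This excludes $K'\to\infty$, since then $m\up(z,\theta')>1>m\up(z,\theta_\infty)$ for large fixed $z$. Hence $\widehat\theta_n\to\theta_\infty$. Step 3 now applies with $D_i=\sqrt n$ and $g=\nabla m\up$. The matrices converge to positive definite constants, and $U$ is asymptotically normal by the martingale central limit theorem.

It remains to pass to the conditioned law, whose density with respect to $\PP\up$ is proportional to $1/v(Z_n)$. These densities are uniformly integrable, since $Z_n$ is tight under the conditioned law by Lemma~\ref{l2}(c). So all $o_P(1)$ terms remain negligible. By ergodicity of $Q\up(\theta_\infty)$, the conditional expectation of the density given $\F_{n-L}$ tends to $1$ in mean as $n\to\infty$ and then $L\to\infty$. The last $L$ terms of $U$ are negligible, so the limit law is unchanged. \qed

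\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.}
(i) By (A2) there is a curve $\theta(u)$, $0\le u\le c_0$, of bounded speed in $(\beta,\log K)$, on which $\log K(u)=\log K+u$ and the derivatives of $m$ at $z=0$ of orders less than $d$ are constant. Along it $\mu$ is constant, and $|\partial_um|\le Cx^d$ for $x\le x_+$.

The score $\partial_u\log Q_{zZ_1}$ is the conditional expectation, given $Z_1$, of a sum of $z$ independent centred scores. By (C3) its $L^4$ norm is at most $C\sqrt z\,x^d$ for $x\le x_+$. By Lemmas~\ref{l1}(a) and \ref{l2}, the Fisher information of $\PP\up$ on $\F_n$ along the curve is therefore at most
\[
C\sum_{t<n}\EE\up[Z_tX_t^{2d}+\eps(Z_t)]\le C\{\delta_n(\theta)^{-2}+1\}.
\]
Take $\theta'=\theta(u)$ with $u=2c\min(\delta_n(\theta),1)$. Total variation distance is bounded by the integral of the square root of the information. So for small $c$ the two $Q$-process laws are within $1/4$ of each other. By Lemma~\ref{l2}(d), the two conditioned laws are within $1/2$ if $n_0$ and $K_0$ are large. Any test between them then has an error probability of at least $1/4$, which proves (i).

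(ii) Since $n\le K^2$ eventually, all counts are at most $x_+K$ with probability tending to one. The estimated weights are then functions of $Z_t$ that are bounded above and below. So \eqref{basic} holds with these weights inserted, and the consistency arguments, which use only absolute bounds on the residual sums, are unchanged. The weights depend smoothly on $\widehat\theta_n$, which we include as a further variable in the Sobolev argument of Step 3. In place of \eqref{lin} we obtain
\begin{equation}\label{rew}
D(\check a-a^0)=J_n^{-1}U_n+o_P(1),\qquad J_n=H_{1/\sigma^2},\qquad U_n=D^{-1}\sum_{t<n}\frac{e_t\,g(X_t)}{\sigma^2(X_t)} .
\end{equation}
By Step 4, $(U_n,J_n)$ has the required mixed normal limit along subsequences. If $n'\to-\infty$, this expansion agrees with \eqref{lin}. If $n'\to\infty$, it again gives \eqref{late}. It therefore suffices to treat $\check K_n$.

In expanding the likelihood we may replace $e_t$ by $Z_{t+1}-Z_tm(Z_t)$, because $\sum_{t<n}\eps(Z_t)=O_P(1)$. We may also ignore the ratio of the survival probabilities. Indeed, by Lemma~\ref{l1}(b) and the coupling in Lemma~\ref{l3}, both converge to the same Galton--Watson survival probability under the alternatives below.

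In the early case take the alternatives $a^0+D^{-1}u$, and let $\Delta(z)$ be the change in $m(z)$. For $z\le x_+K$, both $\Delta(z)$ and the change in $\mu$ are $O(N^{-1/2}(1+z/N)^d)$. As in the proof of Theorem~\ref{t1}(ii), the first $n-L$ transitions, stopped above $x_+K$, have divergence $O(\mu^{-L})$. Their likelihood ratio is thus close to one when $L$ is large. For each of the last $L$ transitions, the local limit theorem gives the log-likelihood ratio
\[
\frac{\Delta(Z_t)\,e_t}{\sigma^2(X_t)}-\frac{Z_t\Delta(Z_t)^2}{2\sigma^2(X_t)}+o_P(1),
\qquad \Delta(Z_t)=u^\top D^{-1}g(X_t)+o_P(N^{-1/2}).
\]
Letting $L\to\infty$ yields $u^\top U_n-\frac12u^\top J_nu+o_P(1)$. With \eqref{rew}, this proves efficiency.

In the late case keep $\beta$ fixed and shift $\log K$ by $u/D_0$. Given $Z_t=z\le x_+K$, let $1+r_i$ be the likelihood ratio of the $i$th offspring number $\xi_i$. The $r_i$ are centred and $O(1/D_0)$ in $L^4$. The likelihood ratio of the transition is $1+\zeta_t=\EE[\prod_i(1+r_i)\mid Z_{t+1}]$. Since $z/D_0^2\le C/n'\to0$, the product equals $1+\sum_ir_i$ up to $O(z/D_0^2)$ in $L^2$. Write
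\[
r_i=\Delta(z)(\xi_i-m)/\sigma^2+r_i^\perp,\qquad \Xi=D_0z^{-1/2}\sum_ir_i^\perp .
\]
Then $r_i^\perp$ is orthogonal to $1$ and to $\xi_i$. Fourier inversion gives, for every $y$,
\[
|\EE[\Xi;Z_{t+1}=y]|\le C\sqrt z\int w^2e^{-c(z-1)w^2}\,dw\le C/z .
\]
Sum this over $|y-zm|\le z^{2/3}$, and use the Cauchy--Schwarz inequality for the other values of $y$. This shows that $\EE[\Xi\mid Z_{t+1}]\to0$ in $L^1$ as $z\to\infty$. The convergence also holds in $L^2$, because $\Xi$ is bounded in $L^4$. Hence
\[
\zeta_t=\Delta(Z_t)e_t/\sigma^2(X_t)+o(\sqrt{Z_t}/D_0)
\]
in conditional $L^2$ as $Z_t\to\infty$, with a centred remainder. The times $t<T$ are negligible, since $\sum_{t<T}Z_t/D_0^2\to0$. At later times $\Delta(Z_t)=-uX_tM'(X_t)/D_0+O(D_0^{-2})$. It follows that $\max_t|\zeta_t|\to0$ in probability, and by Lemma~\ref{l3}(b),
\[
\sum_{t<n}\log(1+\zeta_t)=-\frac{uM'(1)}{\sigma^2(1)D_0}\sum_{t<n}e_t-\frac{u^2M'(1)^2}{2\sigma^2(1)}+o_P(1).
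\]
Comparison with \eqref{late} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Baek} J. Baek, V. F. Farias, A. Georgescu, R. Levi, T. Peng, D. Sinha, J. Wilde and A. Zheng. The limits to learning a diffusion model. \emph{Proc. 22nd ACM Conference on Economics and Computation}, 2021.
\bibitem{BU} A. D. Barbour and S. Utev. Approximating the Reed--Frost epidemic process. \emph{Stochastic Process. Appl.} 113 (2004).
\bibitem{BHK} P. Braunsteins, S. Hautphenne and J. Kerlidis. Existence and non-existence of consistent estimators in supercritical controlled branching processes. arXiv:2504.03389.
\bibitem{BHM0} P. Braunsteins, S. Hautphenne and C. Minuesa. Parameter estimation in branching processes with almost sure extinction. \emph{Bernoulli} 28 (2022).
\bibitem{BHM} P. Braunsteins, S. Hautphenne and C. Minuesa. Consistent least squares estimation in population-size-dependent branching processes. arXiv:2211.10898.
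\bibitem{CJK} P. Chigansky, P. Jagers and F. C. Klebaner. What can be observed in real time PCR and when does it show? \emph{J. Math. Biol.} 76 (2018).
\bibitem{Go} F. Gosselin. Asymptotic behavior of absorbing Markov chains conditional on nonabsorption for applications in conservation biology. \emph{Ann. Appl. Probab.} 11 (2001).
\bibitem{HJK} K. Hamza, P. Jagers and F. C. Klebaner. On the establishment, persistence, and inevitable extinction of populations. \emph{J. Math. Biol.} 72 (2016).
\bibitem{HH} S. Hautphenne and E. Horton. Consistent estimation in subcritical birth-and-death processes. arXiv:2511.01153.
\bibitem{Je} P. Jeganathan. Some asymptotic properties of risk functions when the limit of the experiment is mixed normal. \emph{Sankhy\=a Ser. A} 45 (1983).
\bibitem{Kl} F. C. Klebaner. Population-dependent branching processes with a threshold. \emph{Stochastic Process. Appl.} 46 (1993).
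\bibitem{LJJ} N. Lalam, C. Jacob and P. Jagers. Modelling the PCR amplification process by a size-dependent branching process and estimation of the efficiency. \emph{Adv. Appl. Probab.} 36 (2004).
\bibitem{LGK} M. Lalovic, N. Georgiou and I. Z. Kiss. Likelihood-based inference for birth-death processes with composite birth mechanisms. arXiv:2604.20422.
\bibitem{Lo} R. Lockhart. On the non-existence of consistent estimates in Galton--Watson processes. \emph{J. Appl. Probab.} 19 (1982).
\bibitem{Se} E. Seneta. \emph{Non-negative Matrices and Markov Chains}, 2nd edition. Springer, 1981.
\end{thebibliography}
\end{document}
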